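\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}
\title{Sharp rates for the graph limit of irreversible Langevin samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rey-Bellet and Spiliopoulos showed that, under a drift of intensity $1/\epsilon$ along the level sets of the potential, the asymptotic variance of a Langevin sampler tends to that of a diffusion on a graph. In dimension $d\geq3$ their theorem requires either unique ergodicity or an artificial noise on the level sets, and it gives no rate. We find the sharp rates for every $d\geq 3$, with and without this noise. With the noise, the next term of the variance has order $\epsilon^{2/(d+2)}$, and we compute its coefficient in terms of capacities attached to the saddles at which the graph branches. Without the noise, the variance on the graph is the infimum over all drifts. The best drift of intensity $1/\epsilon$ misses it by an amount of exact order $\epsilon^{4/(2d+3)}$, in the worst case over normalized square integrable observables. This order becomes $\epsilon$ if the graph does not branch.
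\end{abstract}

\maketitle

\section{Introduction}

Many problems in statistics and statistical mechanics reduce to evaluating a mean $\bar f=\int_Ef\,d\pi$, where $E$ has large dimension and the normalization of $\pi$ is unknown. The usual remedy is to run an ergodic Markov process $X_t$ that preserves $\pi$ and to report the time average of $f(X_t)$. The length of the run needed for a given accuracy is proportional to the asymptotic variance
\[
\sigma_f^2=\lim_{t\to\infty}t\operatorname{Var}\Big(\frac1t\int_0^tf(X_s)\,ds\Big).
\]
For a Gibbs measure $\pi(dx)\propto e^{-U(x)/\beta}dx$, one may use any of the diffusions
\begin{equation}\label{Eq:SDE}
dX_t=\Big[-\nabla U(X_t)+\frac1\epsilon C(X_t)\Big]dt+\sqrt{2\beta}\,dW_t,\qquad \dv C=0,\quad C\cdot\nabla U=0 .
\end{equation}
The reversible choice $C=0$ is the worst among them, both for the spectral gap \cite{HHS} and for the asymptotic variance \cite{RS1}.

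Rey-Bellet and Spiliopoulos \cite{RS2} studied the limit $\epsilon\downarrow0$ by means of the averaging theory of \cite{FWeb,FW}. They proved that the asymptotic variance converges to that of a diffusion on the graph $\Gamma$ of connected components of level sets of $U$. For $d\geq3$ they assume that the flow of $C$ is uniquely ergodic on each component, or else they add a fast regularizing noise along the level sets. The first alternative is very restrictive. In odd dimension it never holds, because $C$ has a zero on each small level sphere around a minimum. For a general drift, Hwang, Normand and Wu \cite{HNW} and Duncan, Leli\`evre and Pavliotis \cite{DLP} expressed the limiting variance through a projection onto the first integrals of $C$. Further approaches to averaging with a conservation law are developed in \cite{BR,DLPS,F}. In the plane, the boundary layers of width $\sqrt\epsilon$ that a fast flow creates along its separatrices have been analyzed in \cite{FP,K,NPR}. For $d\geq3$ and potentials with several wells, we know of no earlier rate of convergence to the graph limit.

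This paper answers two questions for $d\geq3$. How fast does the variance converge in the regularized setting of \cite{RS2}? And how close to the graph limit can the sampler \eqref{Eq:SDE} itself come, with no added noise and no ergodicity assumption?

Both answers are dictated by the saddles at which $\Gamma$ branches. On one side of such a saddle, a level set consists of two lobes joined by a narrow neck, and the fast motion must carry a fixed flux through this neck. For the regularized process we show that this produces a correction of order $\epsilon^{2/(d+2)}$, and we compute its coefficient. For \eqref{Eq:SDE} with $|C|\leq|\nabla U|$, we show that the smallest achievable worst-case error has order $\epsilon^{4/(2d+3)}$. Thus a well chosen drift makes the artificial noise unnecessary and even gives a better rate. On the other hand, every drift needs an intensity of order at least $\delta^{-(2d+3)/4}$ to come within $\delta$ of the graph limit.

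Section \ref{S:Main} contains the assumptions and the two theorems. Section \ref{S:Averaging} analyzes the averaging problem near the critical levels. The expansion for the regularized process is proved in Section \ref{S:Expansion}. Sections \ref{S:Lower} and \ref{S:Upper} give the lower and upper bounds for \eqref{Eq:SDE}.

\section{Statement of the problem and main results}\label{S:Main}

Let $E$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d\geq3$, and write $\pi=\rho\,dx$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2(\pi)$. Observables $f$ belong to $L^2(\pi)$ and satisfy $\bar f=0$. We consider the generator
\[
\cL_\epsilon u=\cL_0u+\frac1\epsilon\big[C\cdot\nabla u+\dv(a\nabla u)\big],\qquad \cL_0=\beta\Delta-\nabla U\cdot\nabla .
\]
The case $a=0$ is \eqref{Eq:SDE}. The regularized process of \cite{RS2} has $a=\frac\kappa2\sigma\sigma^T$ in the notation of that paper.

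\begin{condition}\label{C:U}
The potential $U$ is a smooth Morse function, and no connected component of a level set contains two critical points. The drift $C$ is \emph{admissible}: it is smooth, $\dv C=0$ and $C\cdot\nabla U=0$.
\end{condition}

\begin{condition}\label{C:a}
The tensor $a$ is smooth and symmetric, $a\nabla U=0$, and $ae\cdot e\asymp|\nabla U|^2|e|^2$ for vectors $e\perp\nabla U$.
\end{condition}

Here $\asymp$ means that the ratio of the two sides lies between two positive constants. These are the assumptions of \cite{RS2} for the regularized process, except that we take $U$ and $C$ smooth and do not require $\kappa$ to be small. The asymptotic variance is
\[
\sigma_f^2(\epsilon)=2\langle f,\Phi^\epsilon\rangle,\qquad -\cL_\epsilon\Phi^\epsilon=f .
\]

We identify functions on the graph $\Gamma$ with functions on $E$ that are constant on components of level sets. On such a component $\Sigma$, with surface measure $dS$, put
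\[
dm=\frac{\rho\,dS}{|\nabla U|},\qquad T=m(\Sigma),\qquad A=\beta\int_\Sigma|\nabla U|^2dm,\qquad \widehat f=\frac1T\int_\Sigma f\,dm .
\]
By the coarea formula, $f\mapsto\widehat f$ is the orthogonal projection onto the functions on $\Gamma$. Use the value of $U$ as a coordinate on each edge. The limiting diffusion $Y_t$ has generator $T^{-1}(Ag')'$. Functions $g$ in its domain are continuous at interior vertices, and their outgoing fluxes $Ag'$ sum to zero at each vertex. If $g$ solves
\begin{equation}\label{Eq:GraphPoisson}
-(Ag')'=T\widehat f
\end{equation}
with these gluing conditions, then the asymptotic variance of $\widehat f(Y_t)$ is $\sigma_f^2(0):=2\langle f,g\rangle$. It depends neither on $C$ nor on $a$. In our setting, the main result of \cite{RS2} reads as follows.

\begin{theorem}[Theorem 2.3 of \cite{RS2}]
Assume Condition \ref{C:U}. Assume also either Condition \ref{C:a} with $\kappa$ small enough, or that $a=0$ and the flow of $C$ is uniquely ergodic on every component of a level set. Then $\sigma^2_f(\epsilon)\to\sigma_f^2(0)$ as $\epsilon\downarrow0$, for every $f\in\mathcal C^{2+\alpha}(E)$.
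\end{theorem}

Call a saddle $O$ \emph{branching} if its vertex has order three. Two of its edges then lie on the same side of the level $U(O)$. Let $A_1,A_2$ and $g_1',g_2'$ be the limits at $O$ of $A$ and $g'$ along these two edges, and set
\[
\bar A_O=\frac{A_1A_2}{A_1+A_2},\qquad J_O(f)=g_2'-g_1' .
\]
We also need the capacity $\cp_O\in(0,\infty)$ of the neck at $O$, defined in \eqref{Eq:Cap}. It depends only on $\rho(O)$ and on the leading Taylor coefficients of $U$, $C$ and $a$ at $O$. We write $\boldsymbol\Gamma$ for Euler's gamma function.

\begin{theorem}\label{T:Expansion}
Assume Conditions \ref{C:U} and \ref{C:a}, and let $\nu=2/(d+2)$. As $\epsilon\downarrow0$, uniformly over $\|f\|\leq1$,
\[
\sigma_f^2(\epsilon)=\sigma_f^2(0)+2\epsilon^{\nu}\sum_{O\ \mathrm{branching}}\bar A_O\Lambda_OJ_O(f)^2+o(\epsilon^\nu),
\qquad
\Lambda_O=\frac{\boldsymbol\Gamma(1+\nu)}{\boldsymbol\Gamma(1-\nu)}\Big(\frac{\bar A_O}{\nu^2\cp_O}\Big)^{\nu}.
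\]
If no saddle is branching, then $0\leq\sigma_f^2(\epsilon)-\sigma_f^2(0)\leq K\epsilon\|f\|^2$ for a constant $K$.
\end{theorem}

\begin{remark}\label{R:Generic}
The linear functional $J_O$ is bounded on $L^2(\pi)$, by Lemma \ref{L:Error}, and it is not zero. Indeed, take $g$ supported near $O$ on the two edges above, smooth in their interiors, with $g(O)=0$, and with $Ag'$ equal to $1$ on one edge and to $-1$ on the other close to $O$. Then $f=-T^{-1}(Ag')'$ is smooth on $E$ and $J_O(f)\neq0$. So if $\Gamma$ branches, the order $\epsilon^\nu$ is exact for every $f$ outside a proper closed subspace.
\end{remark}

We now remove the noise. Let $\mathcal A$ be the set of admissible drifts with $|C|\leq|\nabla U|$. For these, the irreversible drift in \eqref{Eq:SDE} is at most $1/\epsilon$ times as large as the reversible one. Differentiating $C\cdot\nabla U=0$ shows that an admissible drift vanishes at the critical points, so it always has a positive multiple in $\mathcal A$. Write $\sigma^2_{f,C}(\epsilon)$ for the variance when $a=0$, and put
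\[
\mathcal V(\epsilon)=\inf_{C\in\mathcal A}\ \sup_{\|f\|\leq1}\big[\sigma^2_{f,C}(\epsilon)-\sigma_f^2(0)\big].
\]

\begin{theorem}\label{T:Drift}
Let $U$ satisfy Condition \ref{C:U}. The following hold for $0<\epsilon\leq1$.
\begin{enumerate}
\item We have $\sigma^2_{f,C}(\epsilon)\geq\sigma_f^2(0)$ for all $f$ and all $C\in\mathcal A$, and
\[
\mathcal V(\epsilon)\asymp
\begin{cases}
\epsilon^{4/(2d+3)}&\text{if some saddle is branching},\\
\epsilon&\text{otherwise}.
\end{cases}
\]
In particular, $\sigma_f^2(0)$ is the infimum of the asymptotic variance over all samplers \eqref{Eq:SDE}.
\item If $J_O(f)\neq0$ for some branching saddle $O$, then $\sigma^2_{f,C}(\epsilon)-\sigma_f^2(0)\geq c_f\,\epsilon^{2/(d+1)}$ for all $C\in\mathcal A$, where $c_f>0$ is independent of $C$ and $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
The drifts that attain the rate in (1) do not depend on $f$. They do depend on $\epsilon$, and their derivatives are not bounded uniformly in $\epsilon$. Remark \ref{R:Three} shows that dependence on $\epsilon$ is unavoidable when $d=3$. Part (2) also covers drifts tailored to one observable; we do not claim that its exponent is optimal.
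\end{remark}

\section{The averaging problem near the critical levels}\label{S:Averaging}

From now on $q=(d-2)/2$, so that $\nu=1/(q+2)$. The letters $K$ and $c$ denote positive constants that may change from line to line. They never depend on $\epsilon$ or on the functions being estimated. In Sections \ref{S:Lower} and \ref{S:Upper} they do not depend on $C$ either. With $\nabla_\top$ denoting the gradient along level sets, define on $H^1=H^1(E)$
\begin{gather*}
\cE(u,v)=\beta\int\nabla u\cdot\nabla v\,d\pi,\qquad
\cF(u,v)=\int\big(a\nabla u\cdot\nabla v+u\,C\cdot\nabla v\big)d\pi,\qquad \cE_\epsilon=\cE+\epsilon^{-1}\cF,\\
\|u\|_1^2=\cE(u,u),\qquad \|u\|_{(\epsilon)}^2=\cE_\epsilon(u,u),\qquad D(u)=\int|\nabla U|^2|\nabla_\top u|^2d\pi .
\end{gather*}
The operator $C\cdot\nabla$ is antisymmetric, and $\cE_\epsilon(u,v)=\langle-\cL_\epsilon u,v\rangle$. Under Condition \ref{C:a} we have $D(u)\leq K\epsilon\|u\|_{(\epsilon)}^2$.

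\subsection{Level sets near a saddle}
Let $O$ be a saddle. Put $z=\pm(U-U(O))$, with the sign chosen so that $z$ has index $p\leq d/2$ at $O$. Near $O$, primes denote derivatives in $z$; this affects only the sign of $J_O$. Take Morse coordinates $\xi=(x,y)\in\R^p\times\R^{d-p}$, defined for $|\xi|<4r_0<1$, in which
\[
z=|y|^2-|x|^2 .
\]
Let $N$ be the component of $\{|z|<z_0\}$ that contains $O$. We take $z_0<r_0^2$ so small that the closures of these sets are disjoint and contain no other critical points. Let $\Sigma_z$ be the level sets in $N$, with measures $m_z$, and put $\gamma=\Sigma_0$. We write $D_z$ and $\cF_z$ for the forms $D$ and $\cF$ with $\pi$ replaced by $m_z$.

Fix a smooth vector field $\partial_z$ on a neighborhood of $\overline N$ minus $\{y=0\}$, such that $\partial_zz=1$ and $\partial_z=(2|y|^2)^{-1}y\cdot\nabla_y$ for $|x|\leq2r_0$. Its flow identifies the outer parts $\Sigma_z\setminus\{|x|<r_0\}$ with one another. On $\{z\geq0\}$ we have $|\partial_z|\leq K/|\nabla U|$.

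Near $O$, the set $\gamma$ is a cone over $S^{p-1}\times S^{d-p-1}$, with $d-p\geq2$. Hence $\gamma\setminus\{O\}$ has one or two components, and they correspond to the components of the outer part. If there is one, then every $\Sigma_z$ is connected and the vertex has order two. If there are two, then $p=1$, and $\Sigma_z$ has two components for $z<0$ and one for $z>0$. This is the branching case.

Suppose that $O$ is branching. The set $N\setminus\{x=0\}$ has two components $N_1$ and $N_2$, containing $\{x>0\}$ and $\{x<0\}$ respectively. We call $\gamma_k=\gamma\cap N_k$ the \emph{lobes}. Define a measure $\lambda$ on $\gamma$ by
\[
d\lambda=A_k^{-1}\beta|\nabla U|^2dm_0\quad\text{on }\gamma_k ,
\]
so that each lobe has mass one. For $z>0$, the flow of $\partial_z$ identifies $\Sigma_z\setminus\{x=0\}$ with $\gamma\setminus\{O\}$. Let $u^z$ be the restriction of $u$ to $\Sigma_z$, viewed as a function on $\gamma$. Near $O$ the flow preserves $x$ and $\omega=y/|y|\in\Sp:=S^{d-2}$, and for $z\geq0$
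\begin{equation}\label{Eq:Measures}
dm_z\asymp|y|^{d-3}dx\,d\omega,\qquad d\lambda\asymp|x|^{d-1}dx\,d\omega,\qquad |x|\leq|y|\asymp|\nabla U| .
\end{equation}
Thus $\lambda\leq K|\nabla U|^2m_z$ on all of $\Sigma_z$. Consequently
\begin{equation}\label{Eq:Trace}
\int_0^{z_0}\|\partial_zu^z\|_{L^2(\lambda)}^2dz\leq K\|u\|_1^2,\qquad \|u^z-u^{z'}\|_{L^2(\lambda)}\leq K|z-z'|^{1/2}\|u\|_1 .
\end{equation}
In particular the trace $u^0$ exists, and $\|u^z-\bar u\|_{L^2(\lambda)}\leq K\|u\|_1$ by the Poincar\'e inequality on $E$. For $z\geq0$ put
\[
u_k(z)=\int_{\gamma_k}u^zd\lambda,\qquad [u](z)=u_1(z)-u_2(z).
\]
We write $[u]_O$ when the saddle must be specified.

\subsection{The equation for the error}

\begin{lemma}\label{L:Error}
Assume Condition \ref{C:U}, and either Condition \ref{C:a} or $a=0$. Then $w=\Phi^\epsilon-g$ satisfies
\begin{equation}\label{Eq:Error}
\cE_\epsilon(w,v)=R(v):=\langle r,v\rangle+\sum_{O\ \mathrm{branching}}\bar A_OJ_O(f)\,[v]_O(0)\qquad\text{for all }v\in H^1,
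\end{equation}
where $\widehat r=0$ and $\|r\|+\sum_O|J_O(f)|\leq K\|f\|$. Moreover,
\begin{equation}\label{Eq:Gap}
\sigma_f^2(\epsilon)-\sigma_f^2(0)=2R(w)=2\|w\|_{(\epsilon)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The functions on $\Gamma$ form a closed subspace $H_\Gamma$ of $H^1$. Let $g\in H_\Gamma$ solve $\cE(g,v)=\langle f,v\rangle$ for all $v\in H_\Gamma$. Testing with Lipschitz functions on $\Gamma$ gives \eqref{Eq:GraphPoisson} and the flux conditions. Since $\|g\|_1\leq K\|f\|$, integration of \eqref{Eq:GraphPoisson} gives $|Ag'|\leq K\|f\|$.

Because $d\geq3$, we have $T\asymp A\asymp1$ outside neighborhoods of the extrema. There $|g'|\leq K\|f\|$, which bounds $J_O$. Also, $g$ is continuous at interior vertices, since a function in $H^1$ cannot jump across a hypersurface. So $g$ is the solution used in Section \ref{S:Main}.

Near an extremum, let $z$ be the distance of $U$ from the critical value. Then $T\asymp z^q$, $A\asymp z^{q+1}$ and $Ag'\to0$ as $z\to0$. Hence
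\[
z^{q/2}|g'(z)|\leq\frac Kz\int_0^zs^{q/2}|\widehat f(s)|\,ds ,
\]
and Hardy's inequality yields $\|g'\|\leq K\|f\|$. Off the critical levels, put
\[
r=f+\cL_0g=f+g'\cL_0U+\beta g''|\nabla U|^2 .
\]
The divergence theorem gives $A'=\int\cL_0U\,dm$, so $\widehat r=0$ by \eqref{Eq:GraphPoisson}. Since $|A'|\leq KT$ and $T|\nabla U|^2\leq KA$, the same equation gives $|g''||\nabla U|^2\leq K(|\widehat f|+|g'|)$. Therefore $\|r\|\leq K\|f\|$.

We have $\cF(g,\cdot)=\cF(\cdot,g)=0$, so $\cE_\epsilon(w,v)=\langle f,v\rangle-\cE(g,v)$. For smooth $v$, integrate by parts over each edge. By the flux conditions, the boundary terms vanish at vertices of order one and cancel at vertices of order two. At a branching saddle they equal $\sum_{k=1,2}(g_0'-g_k')A_kv_k(0)$, where $g_0'=(A_1g_1'+A_2g_2')/(A_1+A_2)$ is the slope on the third edge. This sum is $\bar A_OJ_O[v](0)$, and \eqref{Eq:Error} follows by density.

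Finally, $\cE(w,g)=R(g)=0$. Thus $\langle f,w\rangle=R(w)=\cE_\epsilon(w,w)$, which is \eqref{Eq:Gap}.
\end{proof}

\subsection{Poincar\'e inequalities on level sets}

\begin{lemma}\label{L:Poincare}
At a branching saddle, for $0<z<z_0$,
\begin{equation}\label{Eq:Lobes}
\sum_{k=1,2}\int_{\Sigma_z\cap N_k}|u-u_k(z)|^2dm_z+z^q[u](z)^2\leq KD_z(u).
\end{equation}
For all $u\in H^1$ and $0<\delta<z_0/2$,
\begin{equation}\label{Eq:Global}
\|u-\widehat u\|^2\leq KD(u)+K\sum_{O\ \mathrm{branching}}\Big(\delta^{-q}\int_\delta^{z_0}D_z(u)\,dz+\delta^2\|u\|_1^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
In Morse coordinates at any saddle, the field $\Xi=|\xi|^{-2}(|y|^2x,|x|^2y)$ is tangent to the level sets, and $|\Xi|\leq|\xi|$. With $s=|x|^2/|\xi|^2$, its Euclidean divergence is
\[
(p-1)(1-s)+(d-p-1)s+(1-2s)^2\geq s+(1-2s)^2\geq\tfrac7{16}.
\]
Integrate $\dv(u^2\Xi)$ over a regular level set of $|y|^2-|x|^2$ in $\R^d$, against the Euclidean measure $dS/|\nabla z|$. For compactly supported $u$, the Cauchy--Schwarz inequality gives
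\begin{equation}\label{Eq:Hardy}
\int u^2\frac{dS}{|\nabla z|}\leq K\int|\xi|^2|\nabla_\top u|^2\frac{dS}{|\nabla z|}.
\end{equation}
When $p=1$, this also holds on each half $\{\pm x>0\}$, because $\Xi$ vanishes on $\{x=0\}$.

Consider $\Sigma_z$ at a non-branching saddle, or $\Sigma_z\cap N_k$ at a branching one. Its outer part is connected and satisfies a Poincar\'e inequality uniformly in $z$. Let $b$ be the mean of $u$ on the outer part. Let $\chi_0$ be a cutoff that equals $1$ for $|x|\leq r_0$ and is supported in $\{|x|<2r_0\}$. Applying \eqref{Eq:Hardy} to $\chi_0(u-b)$, we obtain
\[
\int|u-b|^2dm\leq K\int|\nabla U|^2|\nabla_\top u|^2dm
\]
on the whole piece. The same inequality holds near extrema by scaling, and away from critical levels by compactness.

At a branching saddle with $z>0$, we may replace $b$ by $u_k(z)$, since $\lambda\leq Km_z$. This bounds the first term of \eqref{Eq:Lobes}. The neck $\Sigma_z\cap\{|x|\leq\sqrt z\}$ is a dilate of a fixed connected manifold. By scaling, the squared $L^2(m_z)$ distance of $u$ from some constant on the neck is at most $KD_z(u)$. Each half of the neck has measure $\asymp z^q$. Comparing this constant with $u_1(z)$ and $u_2(z)$ bounds the second term.

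It remains to prove \eqref{Eq:Global} on the levels $\Sigma_z$, $z>0$, of a branching saddle. There $\int|u-\widehat u|^2dm_z\leq K(D_z(u)+[u](z)^2)$. For $z\geq\delta$ we use \eqref{Eq:Lobes}. For $z<\delta$ we first use $[u](z)^2\leq2[u](z+\delta)^2+K\delta\|u\|_1^2$, which follows from \eqref{Eq:Trace}. Integration in $z$ completes the proof.
\end{proof}

\subsection{The capacity of a neck}\label{SS:Cap}
Let $O$ be branching, and let $\Sigma_*=\{|y|^2-x^2=1\}\subset\R^d$. Fix a smooth function $h_0$ on $\Sigma_*$ that equals $1$ for $x\geq1$ and $0$ for $x\leq-1$. Any $h\in h_0+C_c^\infty(\Sigma_*)$ defines a function on $N\cap\{|z|<z_1\}$ for small $z_1$: we take $h(\xi/\sqrt z)$ in the part of the chart where $z>0$, and $1_{N_1}$ elsewhere. This function, still denoted by $h$, is bounded and smooth off $O$. With $K_h$ depending on $h$, it satisfies
\begin{equation}\label{Eq:h}
|\nabla h|\leq K_h|\xi|^{-1}1_{\{|\xi|^2\leq K_hz\}} .
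\end{equation}
Hence $h$ is of class $H^1$, and its trace is $h^0=1_{\gamma_1}$.

Now assume Condition \ref{C:a}. In the Morse coordinates, let $a_O$ be the quadratic Taylor term of $a$, let $C_O$ be the linear term of $C$, and let $\rho_O$ be the density of $\pi$ with respect to $d\xi$ at $O$. Then $a_O$ and $C_O$ act tangentially to $\Sigma_*$, and $C_O$ preserves the measure $dm_O=\rho_O\,dS/|\nabla z|$, computed in the Euclidean metric. Put
\[
\cF_O(u,v)=\int_{\Sigma_*}\big(a_O\nabla u\cdot\nabla v+u\,C_O\cdot\nabla v\big)dm_O .
\]
Let $\cH$ be the completion of $C_c^\infty(\Sigma_*)$ in the norm $(\int|\xi|^2|\nabla_\top u|^2dm_O)^{1/2}$. By \eqref{Eq:Hardy}, $\cH$ embeds in $L^2(m_O)$, so $\cF_O$ is bounded and coercive on $\cH$. The Lax--Milgram theorem gives a unique $h_*\in h_0+\cH$ with $\cF_O(u,h_*)=0$ for all $u\in\cH$. As is usual for irreversible diffusions (compare \cite{LMS}), we define the capacity as the energy of this equilibrium potential:
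\begin{equation}\label{Eq:Cap}
\cp_O=\int_{\Sigma_*}a_O\nabla h_*\cdot\nabla h_*\,dm_O .
\end{equation}
Both ends of $\Sigma_*$ have infinite measure, so $h_*$ is not constant and $\cp_O>0$.

For example, suppose that the metric is Euclidean in the Morse coordinates, that $a=|\nabla U|^2I-\nabla U\otimes\nabla U$, and that $C_O$ rotates $y$ only. Then $h_*$ is a function of $x$, and $\cp_O=2\rho_O|\Sp|\big/\int_\R(1+x^2)^{(1-d)/2}dx$.

\begin{lemma}\label{L:Neck}
Assume Conditions \ref{C:U} and \ref{C:a}. Let $0<\tau<1$, and choose $h\in h_0+C_c^\infty(\Sigma_*)$ with $\|h-h_*\|_\cH\leq\tau$. There is $z_1>0$ such that, for $0<z<z_1$ and $u\in H^1(\Sigma_z)$,
\[
\big|\cF_z(u,h)-\cp_O\,z^q[u](z)\big|\leq K\tau z^{q/2}D_z(u)^{1/2},
\]
with $K$ independent of $\tau$.
\end{lemma}

\begin{proof}
Write $u=u_2(z)+[u](z)h+v$ on $\Sigma_z$. Since $C$ preserves $m_z$, we have $\int C\cdot\nabla h\,dm_z=\int hC\cdot\nabla h\,dm_z=0$. For small $z$, the cutoff $\chi_0$ of the previous proof equals $1$ on the support of $\nabla h$. Thus
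\[
\cF_z(u,h)=[u](z)\int a\nabla h\cdot\nabla h\,dm_z+\cF_z(\chi_0v,h).
\]
Rescale $\xi$ by $\sqrt z$. The measure gains a factor $z^q$, and the rescaled coefficients converge to $a_O,C_O,m_O$ uniformly on the compact support of $\nabla h$. So for small $z$ the first integral equals $z^q(\cp_O+O(\tau))$. By \eqref{Eq:Lobes}, the resulting error is of the required size.

On the support of $\nabla\chi_0$ we have $v=u-u_k(z)$ in $N_k$. Also $D_z(h)\leq Kz^q$. Hence \eqref{Eq:Lobes} gives $D_z(\chi_0v)\leq KD_z(u)$. The function $\tilde v(\xi)=(\chi_0v)(\sqrt z\,\xi)$ therefore satisfies $\|\tilde v\|_\cH\leq Kz^{-q/2}D_z(u)^{1/2}$. For small $z$,
\[
|\cF_z(\chi_0v,h)|\leq z^q\big(|\cF_O(\tilde v,h-h_*)|+\tau\|\tilde v\|_\cH\big)\leq K\tau z^{q/2}D_z(u)^{1/2}.\qedhere
\]
\end{proof}

\section{Second-order behavior of the asymptotic variance}\label{S:Expansion}

In this section we prove Theorem \ref{T:Expansion}. Let $\|f\|\leq1$. If no saddle is branching, Lemmas \ref{L:Error} and \ref{L:Poincare} give
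\[
\|w\|_{(\epsilon)}^2=\langle r,w-\widehat w\rangle\leq K\sqrt\epsilon\,\|w\|_{(\epsilon)},
\]
and the claim follows from \eqref{Eq:Gap}.

In the general case put $\ell=\epsilon^\nu$, so that $\epsilon=\ell^{q+2}$. Inequality \eqref{Eq:Global} with $\delta=\ell$ gives
\begin{equation}\label{Eq:Bulk}
|\langle r,u\rangle|\leq K\|u-\widehat u\|\leq K\ell\|u\|_{(\epsilon)} .
\end{equation}
We treat the other terms of $R$ by constructing an approximate solution of the adjoint equation.

Fix a branching saddle $O$, and let $P$ solve
\begin{equation}\label{Eq:Profile}
\bar A_OP''(\zeta)=\cp_O\,\zeta^qP(\zeta)\quad(\zeta>0),\qquad P'(0+)=-1,\qquad P(\infty)=0 .
\end{equation}
With $b=\cp_O/\bar A_O$, the solution is a multiple of $\sqrt\zeta\,\mathsf K_\nu(2\nu\sqrt b\,\zeta^{1/(2\nu)})$, where $\mathsf K_\nu$ is the modified Bessel function. In particular, $P$ and $P'$ decay exponentially. As $s\downarrow0$, $\mathsf K_\nu(2s)$ is proportional to
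\[
\frac{s^{-\nu}}{\boldsymbol\Gamma(1-\nu)}-\frac{s^{\nu}}{\boldsymbol\Gamma(1+\nu)}+O(s^{2-\nu}).
\]
Substituting $s^{2\nu}=(\nu^2b)^\nu\zeta$, we find $P(0)=\Lambda_O$. Extend $P$ by this constant to $\zeta<0$.

Fix $\tau$, $h$ and $z_1$ as in Lemma \ref{L:Neck}, and a cutoff $\chi\in C_c^\infty(-z_1,z_1)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Set $\alpha=A_1/(A_1+A_2)$ and define, on $N$,
\[
V_O=\ell\,\chi(z)P(z/\ell)\,(h-\alpha).
\]
Extended by zero, $V_O$ belongs to $H^1$. Below, $o(\cdot)$ refers to $\epsilon\downarrow0$ with $\tau$ fixed, and it is uniform in $u$ and $f$.

We first compute $\cE(u,V_O)$. By \eqref{Eq:h},
\[
\nabla V_O=\chi P'(z/\ell)(h-\alpha)\nabla z+o(\sqrt\ell)\quad\text{in }L^2(\pi).
\]
The main term is supported in $\{z\geq0\}$, where
\[
\nabla z\cdot\nabla u=|\nabla U|^2\partial_zu+O\big(|\nabla U||\nabla_\top u|\big).
\]
The last term contributes at most $K\sqrt\ell\,D(u)^{1/2}=o(\sqrt\ell)\|u\|_{(\epsilon)}$. Next, define a function $e$ on $\Sigma_z$ by
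\[
\beta(h-\alpha)|\nabla U|^2dm_z=\bar A_O(1_{\gamma_1}-1_{\gamma_2})\,d\lambda+e\,|\nabla U|\,dm_z .
\]
Since $(1-\alpha)A_1=\alpha A_2=\bar A_O$, we have $e\to0$ as $z\downarrow0$, uniformly outside any neighborhood of $O$. Also $|e|\leq K_h|\nabla U|$. Hence $\sup_{\Sigma_z}|e|\to0$. As $|\nabla U||\partial_zu|\leq K|\nabla u|$, the term containing $e$ contributes $o(\sqrt\ell)\|u\|_1$. It follows that
\begin{align*}
\cE(u,V_O)&=\bar A_O\int_0^{z_1}\chi P'(z/\ell)\,[u]'(z)\,dz+o(\sqrt\ell)\|u\|_{(\epsilon)}\\
&=\bar A_O[u](0)-\frac{\bar A_O}\ell\int_0^{z_1}\chi P''(z/\ell)\,[u](z)\,dz+o(\sqrt\ell)\|u\|_{(\epsilon)} .
\end{align*}
In the integration by parts, the term with $\chi'$ is negligible because $P'$ decays and $|[u]|\leq K\|u\|_1$.

For the fast part, we have $\epsilon^{-1}\cF(u,V_O)=\epsilon^{-1}\ell\int_0^{z_1}\chi P(z/\ell)\cF_z(u,h)\,dz$. By Lemma \ref{L:Neck}, this equals
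\[
\frac{\cp_O}{\ell}\int_0^{z_1}\chi\,(z/\ell)^qP(z/\ell)\,[u](z)\,dz
\]
up to an error of at most $K\tau\epsilon^{-1}\ell\cdot\ell^{(q+1)/2}D(u)^{1/2}\leq K\tau\sqrt\ell\,\|u\|_{(\epsilon)}$. By \eqref{Eq:Profile}, this integral cancels the one in $\cE(u,V_O)$.

Let $V=\sum_OJ_O(f)V_O$. Together with \eqref{Eq:Bulk}, these computations show that
\begin{equation}\label{Eq:Adjoint}
|R(u)-\cE_\epsilon(u,V)|\leq(K\tau+o(1))\sqrt\ell\,\|u\|_{(\epsilon)}\qquad\text{for all }u\in H^1.
\end{equation}
For $z<0$, $V_O$ is a function on $\Gamma$, so $\|V-\widehat V\|=o(\ell)$. Moreover $[V_O]_O(0)=\ell\Lambda_O$. Hence
\[
R(V)=\ell\sum_O\bar A_O\Lambda_OJ_O(f)^2+o(\ell).
\]
Now take $u=w$ in \eqref{Eq:Adjoint}. Lemma \ref{L:Error} gives
\[
\big|\,\|w\|_{(\epsilon)}^2-R(V)\big|\leq(K\tau+o(1))\sqrt\ell\,\|w\|_{(\epsilon)} .
\]
This implies first that $\|w\|_{(\epsilon)}\leq K\sqrt\ell$ for small $\epsilon$, and then that the left side is at most $(K\tau+o(1))\ell$. Letting $\epsilon\downarrow0$ and then $\tau\downarrow0$ proves Theorem \ref{T:Expansion}. \qed

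\section{Lower bounds for the sampler without regularization}\label{S:Lower}

From now on $a=0$, so $\|\cdot\|_{(\epsilon)}=\|\cdot\|_1$. The inequality $\sigma^2_{f,C}(\epsilon)\geq\sigma_f^2(0)$ is contained in \eqref{Eq:Gap}. For $u\in H^1$, define $\psi_u\in H^1$, up to a constant, and $\cN(u)$ by
\[
\cE(\psi_u,v)=\epsilon^{-1}\langle C\cdot\nabla u,v\rangle\quad(v\in H^1),\qquad \cN(u)=\|u\|_1+\|\psi_u\|_1 .
\]
Throughout this section $C\in\mathcal A$. The first lemma bounds the flux through a neck by the flow rate times the oscillation of $w$.

\begin{lemma}\label{L:Flux}
Let $\|f\|=1$ and $J_O(f)\neq0$. There are $c_f,\eta_f>0$ with the following property. Suppose that $0<\eta\leq\eta_f$, $M\geq\eta^{3/2}$, $\|w\|_1\leq\eta$, and $\|w^0-b\|_{L^2(\lambda)}\leq M$ for some constant $b$. Then $M\eta^d\geq c_f\epsilon$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$. For small $L$, put $v=L\varphi(z/L)(h_0-\frac12)$ on $N$, with $h_0$ extended as in Section \ref{SS:Cap}. By \eqref{Eq:h} and $|C|\leq K|\xi|$,
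\[
|v|\leq KL,\qquad\|v\|\leq KL^{3/2},\qquad\|v\|_1\leq KL^{1/2},\qquad\int|C\cdot\nabla v|\,d\pi\leq KL^{1+d/2}.
\]
Let $\Theta(s)=(1-|s-b|/(4M))_+$. We test \eqref{Eq:Error} with $v\Theta(w)$. First,
\[
[v\Theta(w)](0)=\frac L2\int_\gamma\Theta(w^0)\,d\lambda\geq\frac L2 .
\]
Next, $|\cE(w,v\Theta(w))|\leq K\eta L^{1/2}+KL\eta^2/M$. Finally, $\Theta$ has a primitive $\widetilde\Theta$ bounded by $2M$, so
\[
|\langle C\cdot\nabla w,v\Theta(w)\rangle|=|\langle\widetilde\Theta(w),C\cdot\nabla v\rangle|\leq KML^{1+d/2}.
\]
Dividing by $L$, we obtain
\[
\tfrac12\bar A_O|J_O(f)|\leq K\big(L^{1/2}+\eta L^{-1/2}+\eta^{1/2}+\epsilon^{-1}ML^{d/2}\big).
\]
Take $L=K_f\eta^2$ with $K_f$ large, and then take $\eta_f$ small. The first three terms on the right then add up to at most half of the left side.
\end{proof}

By the trace inequality, we may take $M=K\eta$ for any $\eta\in(0,\eta_f]$ with $\eta\geq\|w\|_1$. Hence either $\|w\|_1>\eta_f$ or $K\|w\|_1^{d+1}\geq c_f\epsilon$. With \eqref{Eq:Gap}, this proves Theorem \ref{T:Drift}(2).

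For part (1), let $\eta$ be the supremum of $\|w\|_1$ over $\|f\|\leq1$. The worst-case error of the drift $C$ is then $2\eta^2$. If $\widehat f=0$, then $g=0$ and $\|\Phi^\epsilon\|_1\leq\eta\|f\|$. Apply this to $f=u-\widehat u$. Since $\|f\|^2=\langle f,u\rangle=\cE(\Phi^\epsilon,u+\psi_u)$, we get
\begin{equation}\label{Eq:Dual}
\|u-\widehat u\|\leq\eta\,\cN(u)\qquad\text{for all }u\in H^1 .
\end{equation}

In Morse coordinates at a minimum, take $u(\xi)=u_*(\xi/\sqrt\epsilon)$, where $u_*\neq0$ is smooth, odd and supported in a small ball. As $\widehat u$ is even, $\|u-\widehat u\|\geq c\|u\|$. Also $\cN(u)\leq\|u\|_1+K\epsilon^{-1}\|uC\|\leq K\epsilon^{-1/2}\|u\|$. Thus $\eta^2\geq c\epsilon$, which is the lower bound when no saddle is branching.

\begin{remark}\label{R:Three}
Let $d=3$ and fix $C$. On a shell of level spheres around a minimum, $C$ has a smooth stream function on each sphere. Multiplying it by a cutoff in $U$ gives a function $u$ with $C\cdot\nabla u=0$ and $u\neq\widehat u$. If $C$ vanishes on the shell, such a function exists trivially. By \eqref{Eq:Dual}, the worst-case error of a fixed drift therefore does not tend to zero with $\epsilon$.
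\end{remark}

Now let $O$ be branching, and fix $f$ with $\|f\|=1$ and $J_O(f)\neq0$, using Remark \ref{R:Generic}. We show that a drift which is good for all observables forces the trace of $w$ to be nearly constant.

\begin{lemma}\label{L:Osc}
If $\eta\leq c$, there is a constant $b$ with $\|w^0-b\|_{L^2(\lambda)}\leq K\eta^{3/2}$.
\end{lemma}

\begin{proof}
On $N\cap\{z\geq0\}$, write $u^\circ=u-\frac12(u_1(z)+u_2(z))$. By \eqref{Eq:Trace} and $\lambda\leq Km_z$, the $L^2(\pi)$ norms of $\nabla u^\circ$ and of $u^\circ$ on this set are at most $K\|u\|_1$ and $K\|u-\widehat u\|$, respectively. Let $F$ be the trace of $w^\circ$ on $\gamma$, and put $M=\|F\|_{L^2(\lambda)}$. For $\eta\leq\delta<z_0/4$, define an observable $f_1$ by
\[
\langle f_1,u\rangle=\Big(\int_\delta^{2\delta}-\int_{3\delta}^{4\delta}\Big)\int_\gamma Fu^z\,d\lambda\,dz .
\]
Then $\widehat{f_1}=0$, because $\int F\,d\lambda=0$. Moreover $\|f_1\|\leq K\delta^{1/2}M$, and \eqref{Eq:Trace} gives $|\langle f_1,u\rangle|\leq K\delta^{3/2}M\|u\|_1$.

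Let $\phi$ solve the adjoint equation $\cE_\epsilon(u,\phi)=\langle f_1,u\rangle$ for all $u\in H^1$. It has the same energy as the solution of the direct equation, as one sees by testing each equation with the other solution. So $\|\phi\|_1\leq K\eta\delta^{1/2}M$. The equation reads $\cE(u,\phi+\psi_\phi)=\langle f_1,u\rangle$, and therefore $\cN(\phi)\leq K\delta^{3/2}M$. By \eqref{Eq:Dual}, $\|\phi-\widehat\phi\|\leq K\eta\delta^{3/2}M$.

Take a cutoff $\chi(z)$ on $N$, supported in $(0,3\delta)$, equal to $1$ on $[\delta,2\delta]$, and with $|\chi'|\leq K/\delta$. The preceding bounds and \eqref{Eq:Trace} give
\begin{gather*}
\|\chi\phi^\circ\|\leq K\eta\delta^{3/2}M,\qquad\|\chi\phi^\circ\|_1\leq K\eta\delta^{1/2}M,\qquad\|\chi w^\circ\|_1\leq K(\delta^{-1/2}M+\eta),\\
\langle f_1,\chi w^\circ\rangle\geq\delta M^2-K\eta\delta^{3/2}M .
\end{gather*}
Test the equation for $\phi$ with $\chi w^\circ$, and test \eqref{Eq:Error} with $\chi\phi^\circ$. In both cases the transport term equals $\epsilon^{-1}\langle\chi w,C\cdot\nabla\phi\rangle$. Subtracting, we find
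\[
\langle f_1,\chi w^\circ\rangle=\langle r,\chi\phi^\circ\rangle+\cE(\chi w^\circ,\phi)-\cE(w,\chi\phi^\circ).
\]
Hence $\delta M^2\leq K_1(\eta M^2+\eta\delta^{3/2}M)$, with $K_1\geq1$ independent of $\delta$. The choice $\delta=2K_1\eta$ gives $M\leq K\eta^{3/2}$.
\end{proof}

By Lemmas \ref{L:Flux} and \ref{L:Osc}, either $\eta\geq c$ or $\eta^{d+3/2}\geq c\epsilon$. In both cases $\eta^2\geq c\epsilon^{4/(2d+3)}$. This proves the lower bounds in Theorem \ref{T:Drift}.

\section{Construction of drifts with the optimal rate}\label{S:Upper}

We may assume that $\epsilon$ is small, since otherwise $C=0$ suffices. In this section we set
\[
\eta=\epsilon^{2/(2d+3)}\ \text{ if some saddle is branching},\qquad\eta=\epsilon^{1/2}\ \text{ otherwise}.
\]
We shall construct an admissible drift with $|C|\leq K|\nabla U|$ such that $\|w\|_1\leq K\eta\|f\|$ for all $f$. This is enough, because $(C,\epsilon)$ and $(C/K,\epsilon/K)$ define the same process.

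The drift is a sum $C'+C''$. The field $C'$ mixes the level sets by thin shear layers, in the spirit of Taylor dispersion \cite{T}. The field $C''$ is a circulation through each neck that sweeps almost all of the two lobes.

To keep the two fields apart, let $\cZ$ be the closed $c_0\eta$-neighborhood of the union of the sets $N\cap\{\eta^2\leq z\leq2\eta^2\}$ over the branching saddles. For a small fixed $c_0$, we have $\pi(\cZ)\leq K\eta$ and
\begin{equation}\label{Eq:Zone}
|z|\leq K\eta|\nabla U|\ \text{ on }\cZ,\qquad |y|\geq\eta/2\ \text{ and }\ \big||y|-|x|\big|\leq K\eta\ \text{ on $\cZ$ in the Morse charts}.
\end{equation}

\subsection{Mixing the level sets}

\begin{lemma}\label{L:Mixing}
There is an admissible $C'$, vanishing on $\cZ$ and satisfying $|C'|\leq K|\nabla U|$, with the following property. For every admissible $C''$ supported in $\cZ$, the drift $C=C'+C''$ satisfies
\[
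\|u-\widehat u\|\leq K\eta\,\cN(u)\qquad\text{for all }u\in H^1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: boxes.} Around a noncritical point at which $|\nabla U|=s$, rescale a ball of radius $cs$ to unit size. After normalization, $U$ is close to a linear function on this ball, uniformly in the point. We thus obtain a box $B^*$ with coordinates $(t,\theta)\in(-3,3)\times(-3,3)^{d-1}$ such that:
\begin{itemize}
\item $t$ is an affine function of $U$ with slope $\asymp s^{-2}$;
\item the metric is comparable to $s^2(dt^2+d\theta^2)$, and $|\nabla U|\asymp s$;
\item the volume is a constant multiple of $dt\,d\theta$.
\end{itemize}
The last property is achieved by replacing $\theta_1$ with a primitive of the volume density. Let $B\subset B^*$ be the cube $(-1,1)^d$, and write $s_B=s$. A Whitney covering gives a family of such boxes, with each $B^*$ meeting a bounded number of others, and a partition of unity $\chi_B$ on the noncritical set, with $\chi_B$ supported in $B$ and $|\nabla\chi_B|\leq K/s_B$. We may assume that each $B^*$ meets at most one of the sets $N$.

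\emph{Step 2: the drift.} Only finitely many boxes have $\delta_B:=\sqrt\epsilon/s_B\leq1$. In each of them, divide $(-1,1)$ into equal intervals $I$ of length $\asymp\delta_B$. Call the slab $B_I^*=I\times(-3,3)^{d-1}$ \emph{active} if it does not meet $\cZ$.

For each active slab and each $k=1,\dots,d-1$, choose an interval $I_k\subset I$ of length $c|I|$, so that all the sets $I_k\times(-3,3)^{d-1}$ are disjoint in $E$. For small $c$ the intervals can be chosen one at a time. Indeed, each slab meets a bounded number of other slabs, and the ranges of $U$ on them have comparable lengths.

Since $d-1\geq2$, there is a smooth divergence-free field $X_k$, compactly supported in $(-3,3)^{d-1}$, that equals $\partial_{\theta_k}$ on $(-2,2)^{d-1}$. Let $C'$ be the sum of the fields $\varphi_{I_k}(t)X_k$, where the cutoff $\varphi_{I_k}$ is supported in $I_k$ and equals $1$ on its middle half. Then $C'$ is admissible and $|C'|\leq K|\nabla U|$.

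\emph{Step 3: the estimate on an active slab.} In this step, gradients and norms refer to the coordinates $(t,\theta)$ and to Lebesgue measure on the slab, and $\delta=\delta_B$. Let $\Pi_k$ be the average over $\theta_k\in(-1,1)$. Let $\chi$ be a cutoff in the other components of $\theta$, supported in $(-2,2)^{d-2}$ and equal to $1$ on $(-1,1)^{d-2}$. Let $\varphi(t)\geq0$ be a cutoff supported in the middle half of $I_k$, equal to $1$ on its middle quarter, with $|\varphi'|\leq K/\delta$. On $\{|\theta_k|<1\}$, put
\[
e=\chi\,(u-\Pi_ku),\qquad v=\varphi\chi\int_{-1}^{\theta_k}e\,d\theta_k .
\]
Then $\|\nabla e\|\leq K\|\nabla u\|$. The function $v$ extends by zero to an element of $H^1$, and $\|\nabla v\|\leq K(\delta^{-1}\|e\|+\|\nabla u\|)$. On its support, $C=\partial_{\theta_k}$. Since $\rho$ depends only on $t$, the definition of $\psi_u$ gives
\[
\int\rho\varphi e^2=-\int\rho\,v\,\partial_{\theta_k}u\leq K\delta^2\|\nabla\psi_u\|\,\|\nabla v\| .
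\]
The Poincar\'e inequality on $I$ gives $\|e\|^2\leq K\int\varphi e^2+K\delta^2\|\partial_te\|^2$. Together these yield $\|e\|\leq K\delta(\|\nabla u\|+\|\nabla\psi_u\|)$.

Let $u_B=\Pi_1\cdots\Pi_{d-1}u$, a function of $t$. Summing over $k$ and returning to the Riemannian metric, we obtain
\begin{equation}\label{Eq:Slab}
\int_{B\cap B_I^*}|u-u_B|^2d\pi\leq K\epsilon\int_{B_I^*}\big(|\nabla u|^2+|\nabla\psi_u|^2\big)d\pi .
\end{equation}

\emph{Step 4: summation.} For every box,
\begin{equation}\label{Eq:Box}
\int_B|u-u_B|^2d\pi\leq K\eta^2\int_{B^*}\big(|\nabla u|^2+|\nabla\psi_u|^2\big)d\pi .
\end{equation}
If $s_B$ is at most a fixed large multiple of $\eta$, this is the ordinary Poincar\'e inequality. Otherwise, by \eqref{Eq:Zone} and $\sqrt\epsilon\leq\eta$, the inactive slabs lie over a $t$-interval of length $K\eta/s_B\leq1/2$. We compare $u-u_B$ there with its values over an adjacent interval of the same length, and use \eqref{Eq:Slab}.

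Put $\tilde u=\sum_B\chi_Bu_B$. Since $\sum_B\nabla\chi_B=0$ and $\nabla_\top u_B=0$, we have
\[
|u-\tilde u|+|\nabla U||\nabla_\top\tilde u|\leq K\sum_B1_B|u-u_B|,\qquad\|\tilde u\|_1\leq K\|u\|_1 .
\]
Points are removable for $H^1$, so $\tilde u\in H^1$. By \eqref{Eq:Box}, $\|u-\tilde u\|^2+D(\tilde u)\leq K\eta^2\cN(u)^2$.

At a branching saddle, let $K_2$ be large. Every box that meets $N\cap\{z\geq K_2\eta\}$ has $s_B\geq c\sqrt\eta$, and hence $\delta_B\leq1$. Every slab that meets this set is active. So \eqref{Eq:Slab} gives $\int_{K_2\eta}^{z_0}D_z(\tilde u)\,dz\leq K\epsilon\,\cN(u)^2$, and in this case $\epsilon=\eta^{d+3/2}\leq\eta^{q+2}$. Now \eqref{Eq:Global}, applied to $\tilde u$ with $\delta=K_2\eta$, shows that $\tilde u$ is within $K\eta\,\cN(u)$ of a function on $\Gamma$ in $L^2(\pi)$. The same then holds for $u$.
\end{proof}

\subsection{Circulation through a neck}
Fix a branching saddle. Let $\tilde\gamma$ be the closed manifold obtained from $\gamma$ by replacing $O$ with the sphere $\{x=0\}\times\Sp$. Near this sphere we use $(x|x|^{d-1},\omega)$ as coordinates, and Lipschitz properties on $\tilde\gamma$ refer to them. On the closure of each lobe, the density of $\lambda$ is then positive and H\"older continuous, and it is smooth off the sphere.

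The next lemma is a Lipschitz version of the classical representation of a manifold as a measure preserving image of a cell \cite{OU}. We use the theorem of Dacorogna and Moser \cite[Theorem 1]{DM}. It states that two positive H\"older densities of equal mass, on the closure of a smooth bounded connected Euclidean domain, are mapped to one another by a $C^1$ diffeomorphism of the closure that fixes the boundary pointwise.

\begin{lemma}\label{L:Cylinder}
There is an open subset of $\tilde\gamma$ of full measure, containing $\{|x|<r_0\}$, and a homeomorphism $(t,\theta)$ from it onto $(-1,1)\times\Sp$ with the following properties. It is locally bi-Lipschitz with a uniform constant. It carries $\lambda$ to $dt\,d\theta$, where $d\theta$ is the uniform probability on $\Sp$. We have $t>0$ on $\gamma_1$, $t<0$ on $\gamma_2$, and $|t|\leq K|x|^d$ for $|x|<r_0$.
\end{lemma}

\begin{proof}
It suffices to map each lobe to $[0,1)\times\Sp$, with $t=0$ and $\theta=\omega$ on $\{x=0\}$. The last bound then follows from the Lipschitz property.

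Triangulate the outer part of the lobe smoothly. Choose a spanning tree in the adjacency graph of the top-dimensional simplices, rooted at a simplex with a face in $\{|x|=r_0\}$. Keep the collar $\{|x|<r_0\}$, the open simplices, this open face of the root, and the open faces that correspond to edges of the tree. The rest is a null set, which we discard.

We absorb the simplices one at a time, keeping the density Lipschitz and bounded below on each remaining simplex. In coordinates that are affine on each simplex, a leaf and its parent, with common face $F$, form the set
\[
\{(e,\,b(e)s):e\in F,\ -1<s<1\}.
\]
Here $b$ is the minimum of the barycentric coordinates of $F$, and the parent is $\{s<0\}$. Let $\varrho(e,s)$ be the density at the point $(e,b(e)s)$. Replace $s$ by
\[
-1+\int_{-1}^s\varrho(e,s')\,ds'\Big/\int_{-1}^1\varrho(e,s')\,ds' .
\]
This change is bi-Lipschitz in $(e,s)$. Since $b$ is Lipschitz and $s$ is bounded, the chain rule shows that it is also bi-Lipschitz in $(e,b(e)s)$. It maps the union of the two simplices onto the parent and fixes the other faces of the parent. The new density, $\int_{-1}^1\varrho(e,s')\,ds'$, is again Lipschitz and bounded below.

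When only the root is left, the remaining set is $\{(s,\omega):0\leq s<r_0^d+b(\omega)\}$, where $s=|x|^d$ on the collar and $b$ is extended by zero off the root face. On $[r_0^d/2,1]\times\Sp$, choose a positive Lipschitz density that agrees with the given one at $s=r_0^d/2$ and, over each $\omega$, has the same mass as the given one on $\{s\geq r_0^d/2\}$. The primitives in $s$ of both densities are Lipschitz and increase at a rate bounded below. So the monotone rearrangement in $s$ is bi-Lipschitz.

We have reached $[0,1)\times\Sp$ with a positive H\"older density of mass one. This cylinder is a spherical shell in $\R^{d-1}$, and the Dacorogna--Moser theorem finishes the proof.
\end{proof}

\begin{lemma}\label{L:Circulation}
There is an admissible $C''$, supported in $\cZ$ and satisfying $|C''|\leq K|\nabla U|$, such that for $C=C'+C''$ and every branching saddle $O$,
\[
|[u]_O(0)|\leq K\eta\,\cN(u)\qquad\text{for all }u\in H^1 .
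\]
\end{lemma}

\begin{proof}
The sets $N$ are disjoint, so we may treat one saddle at a time. We use the coordinates of Lemma \ref{L:Cylinder}, and $\theta_1$ denotes the first Cartesian coordinate on $\Sp$.

\emph{Step 1: a circulation on the cylinder.} Put $j=1_{\{\theta_1>\eta\}}-1_{\{\theta_1<-\eta\}}$. This function has mean zero, and $\nabla\Delta_\Sp^{-1}j$ is bounded uniformly in $\eta$. Let $\vartheta(t)$ be a cutoff that equals $1$ for $|t|\leq1-2\eta$, vanishes for $|t|\geq1-\eta$, and satisfies $|\vartheta'|\leq K/\eta$. Define
\[
X=\vartheta j\,\partial_t-\vartheta'\,\nabla\Delta_\Sp^{-1}j,\qquad
v_0=-(1-2\eta-|t|)_+\max\{-1,\min\{1,\theta_1/\eta\}\}.
\]
Both have compact support in the cylinder, so they extend by zero to $\tilde\gamma$. The field $X$ is divergence-free for $\lambda$, the function $v_0$ is Lipschitz, and
\[
X\cdot\nabla v_0=\sgn(t)\,1_G,\qquad G=\{|t|<1-2\eta,\ |\theta_1|>\eta\}.
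\]
Note that $\lambda(G^c)\leq K\eta$ and $\int_{G^c}\sgn(t)\,d\lambda=0$.

\emph{Step 2: the drift.} The flow of $\partial_z$ identifies each $\Sigma_z$, $z>0$, with $\tilde\gamma$. Fix a probability density $\varphi\in C_c^\infty(1,2)$, and define a field $C''$ tangent to the level sets by
\[
C''\,dm_z=\eta^{d-2}\varphi(z/\eta^2)\,X\,d\lambda .
\]
Smooth functions on $\Sigma_z$ are of class $W^{1,1}$ in $(t,\theta)$, and $X$ is bounded. Hence $C''$ is weakly divergence-free.

Outside a fixed small neighborhood of $O$, we have $|C''|\leq K\eta^{d-3}\leq K$. Inside it, $\vartheta'=0$, so the components of $X$ in the coordinates $(x|x|^{d-1},\omega)$ are bounded by $K$. The Riemannian length of $X$ is then at most $K|x|^{1-d}$. By \eqref{Eq:Measures} and $|y|\geq\eta$,
\[
|C''|\leq K\eta^{d-2}|y|^{3-d}\leq K|y| .
\]
Thus $|C''|\leq K|\nabla U|$ everywhere.

\emph{Step 3: a test function.} Extend $v_0$ to $N\setminus\{y=0\}$ so that it is constant along $\partial_z$. Let $\chi$ be a cutoff supported in $\cZ\cap N$, equal to $1$ where $\eta^2\leq z\leq2\eta^2$, with $|\nabla\chi|\leq K/\eta$. Put $v=\eta^{3/2}\chi v_0$. By \eqref{Eq:Zone}, on $\cZ$ we have $|\nabla U|\geq c\eta$ and
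\[
|\nabla(\chi v_0)|\leq K\eta^{-1}\big(1+|\nabla U|^{-1}1_{\{|\theta_1|<\eta\}}\big).
\]
We claim that $\int_{\cZ\cap N}|\nabla U|^{-2}1_{\{|\theta_1|<\eta\}}d\pi\leq K\eta$. On the outer part this follows from $\pi(\cZ)\leq K\eta$. For $|x|<r_0$, we have $|\nabla U|^{-2}d\pi\asymp|y|^{d-4}\,d|y|\,dx\,d\omega$ on $\cZ$. Here $|y|^{d-4}\leq K/\eta$, and for each $x$ the variable $|y|$ ranges over an interval of length at most $K\eta$. Moreover,
\[
dx\,d\omega\leq K|x|^{1-d}d\lambda\leq K|t|^{1/d-1}dt\,d\theta ,
\]
so the band $\{|\theta_1|<\eta\}$ has $dx\,d\omega$-measure at most $K\eta$. This proves the claim. It follows that
\[
\|v\|_1^2\leq K\eta^3\cdot\eta^{-2}\cdot\eta=K\eta^2 .
\]
Since $\epsilon=\eta^{d+3/2}$, Steps 1 and 2 and \eqref{Eq:Trace} give
\begin{equation}\label{Eq:Pipe}
\epsilon^{-1}\langle u,C''\cdot\nabla v\rangle=\int\frac{\varphi(z/\eta^2)}{\eta^2}\int_G\sgn(t)\,u^z\,d\lambda\,dz=\int_G\sgn(t)\,u^0d\lambda+O(\eta)\|u\|_1 .
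\end{equation}

\emph{Step 4: smoothing.} The density of $X\,d\lambda$ with respect to the Riemannian volume of the closed manifold $\Sigma_{\eta^2}$ is a bounded divergence-free field. Apply the Hodge heat semigroup to it for a short time, and use the result in the definition of $C''$. This semigroup smooths and commutes with the divergence. It is dominated by the scalar heat semigroup, up to a factor that tends to one as the time tends to zero. For short times, the new $C''$ is therefore admissible and still satisfies $|C''|\leq K|\nabla U|$. It converges to the old field in $L^2$, and $v$ is Lipschitz. So the first and last members of \eqref{Eq:Pipe} remain equal, with an error of the same order.

\emph{Step 5: conclusion.} The field $C'$ vanishes on the support of $v$. Hence the left side of \eqref{Eq:Pipe} equals $-\cE(\psi_u,v)$, and
\[
\Big|\int_G\sgn(t)\,u^0d\lambda\Big|\leq K\eta\,\cN(u).
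\]
By Lemma \ref{L:Mixing}, some $z\in(0,\eta)$ satisfies $\int|u-\widehat u|^2dm_z\leq K\eta\,\cN(u)^2$. With $b=\widehat u(z)$, \eqref{Eq:Trace} gives $\|u^0-b\|_{L^2(\lambda)}\leq K\eta^{1/2}\cN(u)$. Therefore
\[
\Big|\int_{G^c}\sgn(t)\,u^0d\lambda\Big|=\Big|\int_{G^c}\sgn(t)\,(u^0-b)\,d\lambda\Big|\leq K\eta\,\cN(u).
\]
The two integrals add up to $[u](0)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:Drift}}
Let $C=C'+C''$ and $\|f\|\leq1$. Lemmas \ref{L:Error}, \ref{L:Mixing} and \ref{L:Circulation} give $|R(u)|\leq K\eta(\|u\|_1+\|\psi_u\|_1)$ for all $u\in H^1$. We conclude by the duality that underlies the variational principles of \cite{FP}. By the Hahn--Banach and Riesz theorems, there are $v_1,v_2\in H^1$ with $\|v_1\|_1+\|v_2\|_1\leq K\eta$ and
\[
R(u)=\cE(u,v_1)+\cE(\psi_u,v_2)\qquad\text{for all }u\in H^1 .
\]
Antisymmetry of $C\cdot\nabla$ gives $R(v_2)=\cE(v_1,v_2)$. Equation \eqref{Eq:Error} gives $\cE(\psi_w,v_2)=\cE(w,v_2)-R(v_2)$. Hence
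\[
\|w\|_1^2=R(w)=\cE(w,v_1+v_2)-\cE(v_1,v_2)\leq K\eta\|w\|_1+K\eta^2 .
\]
Thus $\|w\|_1\leq K\eta$. By \eqref{Eq:Gap}, this is the upper bound in Theorem \ref{T:Drift}(1), and the proof is complete. \qed

\end{document}
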